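\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{ex}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Absence of inertial modes]
{Absence of inertial modes of a rotating compressible fluid in a generic container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every finite speed of sound, an ideal rotating fluid in a generic smooth or
real-analytic three-dimensional container is shown to have no inertial modes of
finite energy. Neither convexity nor any property of the reflected rays is assumed.
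For an incompressible fluid, all modes are excluded except possibly those obeying
an exact equipartition law. In particular, the spin-over mode of the ball does not
survive a generic deformation of the wall.
\end{abstract}

\maketitle

\section*{Introduction}

We study the small motions of a homogeneous ideal fluid that fills a rigid
container and rotates with it about the vector $e_3$:
\begin{equation}\label{1}
u_t+e_3\times u+\nabla p=0,\qquad \ka\,p_t+\dv u=0,\qquad x\in\Omega,
\end{equation}
\begin{equation}\label{2}
u\cdot n|_{\pa\Omega}=0 .
\end{equation}
Here $\Omega\subset\R^3$ is a bounded connected domain with smooth boundary and
outer normal $n$. The constant $\ka\ge0$ is the inverse square of the speed of
sound, so $\ka=0$ describes an incompressible fluid. The dot product is bilinear
throughout.

Put $q=ip$ and $Ju=i\,e_3\times u$. The matrix $J$ is Hermitian, with eigenvalues
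$0,\pm1$. For $\ka>0$ the problem takes the form $U'=iPU$, where $U=(u,q)$ and
$$
P(u,q)=(Ju+\nabla q,\,-\ka^{-1}\dv u).
$$
On the domain given by $q\in H^1(\Omega)$, $u,\dv u\in L^2(\Omega)$ and
(\ref{2}), the operator $P$ is selfadjoint with respect to the energy
$\|u\|_{L^2}^2+\ka\|q\|_{L^2}^2$. For $\ka=0$, $P$ is the compression of $J$ to
the solenoidal fields satisfying (\ref{2}). Short wave packets show that the
spectrum of $P$ always contains $[-1,1]$. An \emph{inertial mode} is an
eigenvector of $P$ whose eigenvalue satisfies $0<|\la|<1$. Equivalently, it is
given by a function $q\in H^1(\Omega)$ such that $u=(\la-J)^{-1}\nabla q\ne0$ and
\begin{equation}\label{3}
\int_\Omega u\cdot\nabla\bar z\,dx=\la\ka\int_\Omega q\bar z\,dx
\qquad\text{for all } z\in H^1(\Omega).
\end{equation}
No regularity beyond finite energy is required.

Problem (\ref{3}) is a hyperbolic equation with a condition on the whole
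boundary. It goes back to Poincar\'e \cite{Poi}, and its qualitative theory to
Sobolev \cite{Sob}. For $\ka=0$, Greenspan \cite{Gre} asked whether the modes of
an ellipsoid are complete. They are; see \cite{IJW,BR,CV}. For other shapes even
their existence is in doubt. Since the work of Stewartson and Rickard \cite{SR},
it has been suspected that a general container has no modes of finite energy; see
\cite{RGV}. On the other hand, modes are computed in practice, both for nearly
spherical containers \cite{RTTD} and for compressible fluids \cite{VSC,VC}. The
spectral problem with $\ka>0$ was considered in \cite{PM}.

The rigorous non-existence results known to us rest on the focusing of reflected
characteristics. Ralston \cite{Ral} and Dyatlov, Wang and Zworski \cite{DWZ}
treat two-dimensional problems; see also \cite{CSR}. Troitskaya \cite{Tro} found
intervals of purely continuous spectrum for certain three-dimensional domains
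with edges, under the Dirichlet condition. In a general smooth three-dimensional
container, no description of the reflected rays is available.

In Section \ref{s1} we settle the existence problem for generic containers when
$\ka>0$: \emph{for a residual set of containers of any given topological type,
there are no inertial modes at all}. For $\ka=0$ our result is partial. We prove
that every inertial mode of a generic container must satisfy
\begin{equation}\label{4}
\int_\Omega|u_3|^2dx=\frac{1-\la^2}{2}\int_\Omega|u|^2dx .
\end{equation}
This suffices to show that a generic deformation destroys each non-axisymmetric
mode of a spheroid. In Section \ref{s2} we deduce that, for $\ka>0$, every inertial
oscillation in a generic container passes its energy to arbitrarily small scales.

The proof makes no use of ray dynamics. If a mode persisted under all small
deformations, then dilating the container would move its frequency, while the
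frequencies of short waves would stay in place. We turn this relative motion into
an estimate for the derivative of the mode with respect to the shape. The
estimate shows that a finely corrugated wall radiates no short waves, and this
forces the mode to vanish.

The principle that an eigenvalue moving through the essential spectrum disappears
for generic parameters is due, for rank-one perturbations, to Gordon \cite{Gor}
and to del Rio, Makarov and Simon \cite{DMS}. Generic removal of embedded
eigenvalues by radiation was proved in \cite{CdV,AHS}, for operators whose
continuous spectrum is understood. Inequality (\ref{9}) below is an analogue of
Mourre's estimate \cite{Mou}, with a derivative in the parameter in place of the
commutator. For generic domains and Hadamard's variational formula, see \cite{Hen}.

\section{Continuous spectrum of the operator $P$ for a generic container}\label{s1}

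1. Fix a bounded connected domain $D\subset\R^3$ with smooth boundary. Let $\cF$
be either $C^\infty(\overline D;\R)$ or a separable Banach space embedded in it
continuously and densely, for instance a space of real-analytic functions. Let
$\cE\subset\cF^3$ be the open set of orientation-preserving embeddings
$\Phi:\overline D\to\R^3$. It is a separable metrizable Baire space. A property
is \emph{generic} if it holds for $\Omega=\Phi(D)$ for all $\Phi$ in a residual
subset of $\cE$.

Let $\cH=H^1(D)$ if $\ka>0$, and $\cH=H^1(D)/\C$ if $\ka=0$. Norms and inner
products without a subscript refer to $\cH$. Complex conjugation changes the sign
of the frequency, so we only consider $0<\la<1$. Transfer functions from $D$ to
$\Omega$ by $\Phi$, and define a bounded selfadjoint operator $A=A(\Phi,\la)$ on
$\cH$ by
$$
(Aq,z)=\int_\Omega\left(\la\ka\,q\bar z-(\la-J)^{-1}\nabla q\cdot\nabla\bar z\right)dx .
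$$
Written on $D$, this form has coefficients that are smooth functions of $D\Phi$
and $\la$. Hence $A$ depends smoothly on $(\Phi,\la)\in C^1\times(0,1)$ in the
operator norm. Inertial modes correspond to triples $(\Phi,\la,q)$ with $Aq=0$ and
$q\ne0$, and we call these triples modes as well. Any two modes satisfy
\begin{equation}\label{5}
\bigl((A(\Phi,\la)-A(\Phi',\la'))q,\,q'\bigr)=0 .
\end{equation}
The operator $E=\pa_\la A$ is positive definite, because
$$
(Ew,w)=\|v\|^2_{L^2(\Omega)}+\ka\|w\|^2_{L^2(\Omega)},\qquad v=(\la-J)^{-1}\nabla w .
$$

We use the following group of linear deformations:
$$
T_sx=e^sx\quad(\ka>0),\qquad T_sx=(x_1,x_2,e^sx_3)\quad(\ka=0).
$$
Put $S=\pa_sA(T_s\Phi,\la)|_{s=0}$. A change of variables gives
\begin{equation}\label{6}
(Sw,w)=(Aw,w)+
\begin{cases}
2\la\ka\|w\|^2_{L^2(\Omega)}, & \ka>0,\\
2\la\|v_3\|^2_{L^2(\Omega)}, & \ka=0.
\end{cases}
\end{equation}
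For $q\ne0$ define
$$
\nu=-\frac{(Sq,q)}{(Eq,q)},\qquad
\gamma=\begin{cases}\nu,&\ka>0,\\ \nu+\la(1-\la^2),&\ka=0.\end{cases}
$$
Formally, $\nu$ is the rate at which the frequency of a mode changes under $T_s$,
and $\gamma$ is the same rate measured relative to short waves. By (\ref{6}),
$\gamma<0$ for every mode if $\ka>0$. If $\ka=0$, then $\gamma=0$ exactly for the
modes satisfying (\ref{4}).

\medskip
2. Our main result is the following.

\begin{teo}\label{main}
Fix $\ka\ge0$. A generic container has no mode with $\gamma\ne0$. That is:

{\rm a)} if $\ka>0$, then for a generic container the operator $P$ has no
eigenvalues in $(-1,0)\cup(0,1)$;

{\rm b)} if $\ka=0$, then every inertial mode of a generic container satisfies
$(\ref{4})$.
\end{teo}

The proof is divided into six lemmas.

\begin{lem}\label{short}
Let $(\Phi,\la,q)$ be a mode. If $w_j\to0$ weakly in $\cH$ and $\|Aw_j\|\to0$, then
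$$
((S+\nu E)w_j,w_j)=\gamma\,(Ew_j,w_j)+o(1).
$$
\end{lem}

\begin{proof}
For $\ka>0$ this follows from (\ref{6}), since $w_j\to0$ in $L^2$.

Let $\ka=0$. Put $G=(\la-J)^{-1}$ and $H(w)=\int J\nabla w\cdot\nabla\bar w\,dx$.
Expanding $v=G\nabla w$ in the eigenvectors of $J$, we find
\begin{equation}\label{7}
H(w)=2\la\|v_3\|_{L^2}^2-\la(1-\la^2)\|v\|_{L^2}^2+(1+\la^2)(Aw,w).
\end{equation}
By (\ref{6}), it therefore suffices to prove that $H(w_j)\to0$.

Take orthogonal real unit vectors $n,\eta$, and consider on $H^1(0,\infty)$ the form
$$
b_{n,\eta}(f,g)=\int_0^\infty G(i\eta f+nf')\cdot\overline{(i\eta g+ng')}\,dt .
$$
We claim that its kernel is trivial. An element of the kernel solves a
differential equation with constant coefficients and symbol
$G(\eta+\tau n)\cdot(\eta+\tau n)$. This is a real polynomial in $\tau$ of degree
at most two. It is not identically zero, since a nondegenerate quadratic form on
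$\R^3$ cannot vanish on a plane. So a nonzero element of the kernel is a multiple
of $e^{i\tau t}$ with $\operatorname{Im}\tau>0$. The equation and the natural
boundary condition say that $\xi=G(\eta+\tau n)\neq0$ satisfies
$\xi\cdot(\eta+\tau n)=\xi\cdot n=0$. Hence $\xi=c\,l$, where $l=n\times\eta$ is
real and $c\neq0$. But then
$0=l\cdot(\eta+\tau n)=c\,l\cdot(\la-J)l=c\la$, a contradiction.

The pairs $(n,\eta)$ form a compact set, and $f\mapsto f(0)$ is weakly
continuous. Arguing by contradiction, we obtain for each $\delta>0$
$$
|f(0)|^2\le\delta\|f\|_{H^1}^2+C_\delta\|b_{n,\eta}(f,\cdot)\|^2_{(H^1)'}
$$
uniformly in $n,\eta$. In the half-space $x\cdot n>0$, integration by parts gives
$|H(w)|\le\int|\eta|\,|\widehat w(\eta,0)|^2d\eta$, where the hat denotes the
tangential Fourier transform. Rescale the preceding inequality by $|\eta|$ and
integrate in $\eta$. In every half-space this yields
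\begin{equation}\label{8}
|H(w)|\le\delta\|\nabla w\|_{L^2}^2+
C_\delta\sup_{\|\nabla z\|_{L^2}\le1}\Bigl|\int G\nabla w\cdot\nabla\bar z\,dx\Bigr|^2 .
\end{equation}

Return to $\Omega$ and normalize $w_j$ to have mean zero, so that $w_j\to0$ in
$L^2$. Choose finitely many real smooth functions $\zeta$ with $\sum\zeta^2=1$ on
$\overline\Omega$, each supported either in $\Omega$ or in a ball of radius $r$
centered on $\pa\Omega$. Then
$$
H(w_j)=\sum H(\zeta w_j)+o(1),\qquad
\|\nabla w_j\|_{L^2}^2=\sum\|\nabla(\zeta w_j)\|_{L^2}^2+o(1).
$$
Moreover $\|A(\zeta w_j)\|\to0$, since the terms containing $\nabla\zeta$ are
compact. For an interior $\zeta$ we have $H(\zeta w_j)=0$. For the others,
flatten the boundary by a map with differential $I+O(r)$. This changes the
coefficients of both forms by $O(r)$. By Poincar\'e's inequality, a test function
in (\ref{8}) is bounded in $H^1$ near the support of $\zeta$ after subtraction of
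a constant. Thus (\ref{8}) gives
$$
|H(\zeta w_j)|\le(\delta+C'_\delta r)\|\nabla(\zeta w_j)\|_{L^2}^2+o(1).
$$
Sum over $\zeta$, and let $j\to\infty$, then $r\to0$, and then $\delta\to0$.
\end{proof}

3. In Lemmas \ref{select}--\ref{rad} we suppose that Theorem \ref{main} is false.

\begin{lem}\label{select}
There are a mode $(\Phi_0,\la_0,q_0)$ with $\gamma_0\ne0$, a closed subspace
$\cH_0\subset\{w:(E_0w,q_0)=0\}$, and modes $(\Phi,\la_\Phi,q_\Phi)$ defined for
all $\Phi$ near $\Phi_0$, with the following properties. (The subscript $0$ here
refers to the first mode.)

{\rm a)} The function $\la_\Phi$ is Lipschitz in the $C^1$ norm, the function
$q_\Phi$ is Borel, $q_\Phi-q_0\in\cH_0$, and $(\la_\Phi,q_\Phi)\to(\la_0,q_0)$ as
$\Phi\to\Phi_0$.

{\rm b)} Let the subscript $s$ refer to the chosen mode of the container $T_s\Phi$, and put
$$
m=\frac{\la_{s'}-\la_s}{s'-s},\qquad W=\frac{A_{s'}-A_s}{s'-s}.
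$$
Then $m\to\nu_0$ as $(\Phi,s,s')\to(\Phi_0,0,0)$. Near this point
\begin{equation}\label{9}
c\|w\|^2\le\pm(Ww,w)+C\|A_sw\|^2\qquad(w\in\cH_0),
\end{equation}
where $c,C>0$ are constants and $\pm$ is the sign of $\gamma_0$.
\end{lem}

\begin{proof}
Every mode with $\gamma\ne0$ has a neighborhood $\mathcal V\times\Lambda\times B$
of the following kind. The set $\mathcal V$ is open and convex, $\Lambda$ is a
compact interval, and $B$ is a closed ball in $\cH$. On this neighborhood
$\gamma\ne0$, the derivatives of $A$ up to order three are bounded, and
$\re(Eq,q')\ge c>0$ for all $q,q'\in B$.

Countably many such neighborhoods cover all modes with $\gamma\ne0$. For one of
them, the set of $\Phi\in\mathcal V$ having a mode with
$(\la,q)\in\Lambda\times B$ is therefore somewhere dense. This set is closed in
$\mathcal V$, because $B$ is weakly compact. Hence it contains a nonempty open
set $\cU$. By (\ref{5}), two modes in the neighborhood satisfy
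$|\la-\la'|\le C\|\Phi-\Phi'\|_{C^1}$. So the frequency is a single-valued
Lipschitz function $\la_\Phi$ on $\cU$.

Let $\Pi_\Phi$ be the orthogonal projection onto the kernel of
$A_\Phi=A(\Phi,\la_\Phi)$. For each $f\in\cH$ the function
$$
(\Pi_\Phi f,f)=\inf_{j\ge1}\bigl((1+jA_\Phi^2)^{-1}f,f\bigr)
$$
is upper semicontinuous, so its points of continuity are residual in $\cU$.
Choose a common point of continuity $\Phi_0$ for a countable dense set of $f$.
As $\Phi\to\Phi_0$, the projections $\Pi_\Phi$ converge to $\Pi_{\Phi_0}$ weakly,
and hence strongly. Take $q_0\in B\cap\ker A_0$.

Let $N_1\subset N_2\subset\cdots$ be finite-dimensional subspaces of $\ker A_0$
that contain $q_0$ and have dense union. Put $W_0=S_0+\nu_0E_0$. We claim that,
for some $j$,
\begin{equation}\label{10}
\tfrac12|\gamma_0|(E_0w,w)\le\pm(W_0w,w)+j\|A_0w\|^2
\quad\text{whenever }E_0w\perp N_j .
\end{equation}
Otherwise there are unit vectors $w_j$ violating (\ref{10}), and then
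$\|A_0w_j\|\to0$. A weak limit point of the $w_j$ lies in $\ker A_0$ and is
$E_0$-orthogonal to it. Thus $w_j\to0$ weakly, which contradicts Lemma \ref{short}.

Fix such a $j$ and put $N=N_j$. Let $\cH_0$ be the $E_0$-orthogonal complement of
$N$, and let $Q$ be the projection onto $N$ along $\cH_0$. The operator
$Q\Pi_\Phi|_N$ tends to the identity, so for $\Phi$ near $\Phi_0$ we can set
$$
q_\Phi=\Pi_\Phi\,(Q\Pi_\Phi|_N)^{-1}q_0 .
$$
This proves a).

Finally, $W=\widetilde S+m\widetilde E$, where $\widetilde S$ and $\widetilde E$
are the means of $S$ and $E$ along the segment from $(s,\la_s)$ to
$(s',\la_{s'})$. By (\ref{5}), $(Wq_s,q_{s'})=0$. Hence $m\to\nu_0$, and
$W\to W_0$ in norm. Now (\ref{9}) follows from (\ref{10}).
\end{proof}

Fix a small neighborhood $\cU_0$ of $\Phi_0$ and a small open interval $I\ni0$.
So far $q_s$ is only known to be measurable in $s$. The next lemma gives it one
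derivative.

\begin{lem}\label{reg}
If $\cU_0$ and $I$ are small enough, then the functions $s\mapsto q_s$ are bounded
in $H^1_{\rm loc}(I;\cH)$, uniformly in $\Phi\in\cU_0$.
\end{lem}

\begin{proof}
Write $s'=s+h$, $\Delta=q_{s'}-q_s\in\cH_0$ and $e_s=(E_sq_s,q_s)$. Put
$W_1=S_s+mE_s$ and $W_2=S_{s'}+mE_{s'}$. The trapezoidal rule along the segment
used above gives
$$
W=\tfrac12(W_1+W_2)+O(h^2),\qquad W_2-W_1=O(h).
$$
We have $(W_1q_s,q_s)=e_s(m-\nu_s)$, and likewise at $s'$. Since
$(Wq_s,q_{s'})=0$, it follows that
\begin{equation}\label{11}
e_s(m-\nu_s)=-(Wq_s,\Delta)+O(h)=O(\|\Delta\|+|h|),
\end{equation}
and that
\begin{align*}
(W\Delta,\Delta)&=(Wq_s,q_s)+(Wq_{s'},q_{s'})\\
&=e_s(m-\nu_s)+e_{s'}(m-\nu_{s'})+O(|h|\,\|\Delta\|+h^2).
\end{align*}
Translations are continuous in $L^2$, so $\Delta\to0$ in $L^2_{\rm loc}(I;\cH)$ as
$h\to0$. Hence (\ref{11}) shows that $d\la_s/ds=\nu_s$ almost everywhere.

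Next, $e_{s'}-e_s=\re(E_s\Delta,q_s+q_{s'})+O(h)$, and $(E_0\Delta,q_0)=0$.
Therefore $|e_{s'}-e_s|\le\delta\|\Delta\|+C|h|$, where $\delta$ is as small as we
wish when $\cU_0$ and $I$ are small. Together with (\ref{11}), this gives
$$
(W\Delta,\Delta)=e_{s'}(2m-\nu_s-\nu_{s'})+O(\delta\|\Delta\|^2+|h|\,\|\Delta\|+h^2).
$$
Also $A_s\Delta=-hWq_{s'}=O(h)$. Apply (\ref{9}) to $\Delta$, absorb the small
terms, and divide by $e_{s'}$, which lies between two positive constants. We get
$$
c_1\|\Delta\|^2\le\pm(2m-\nu_s-\nu_{s+h})+Ch^2,\qquad c_1>0 .
$$
Multiply by a nonnegative $\chi\in C_0^\infty(I)$ and integrate. The first term on
the right contributes
$$
\pm\int\la_s\left(\chi'(s)+\chi'(s-h)-2\,\frac{\chi(s)-\chi(s-h)}h\right)ds=O(h^2).
$$
Thus $\int\chi\|q_{s+h}-q_s\|^2ds\le C_\chi h^2$, which proves the lemma.
\end{proof}

For a smooth real vector field $X$ on $\overline D$, put
$$
V_s[X]=\pa_\ep A\bigl(T_s(\Phi_0+\ep X),\la_s\bigr)\big|_{\ep=0},
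$$
where $\la_s$ corresponds to $\Phi=\Phi_0$ and is held fixed. Extend $V_s$ to
complex fields by linearity. Fix intervals $I_1\Subset I_2\Subset I$.

\begin{lem}\label{lin}
Let $\Phi=\Phi_0$. For every smooth complex field $X$ there are functions
$w\in L^2(I_1;\cH)$ and $\mu:I_1\to\C$ such that
\begin{equation}\label{12}
A_sw_s=-V_s[X]q_s-\mu_sE_sq_s\quad\text{for almost all } s\in I_1,
\end{equation}
\begin{equation}\label{13}
\|w\|_{L^2(I_1;\cH)}\le C\,\|V[X]q\|_{H^1(I_2;\cH)} .
\end{equation}
The constant $C$ does not depend on $X$.
\end{lem}

\begin{proof}
We begin with an a priori estimate, valid for every $\Phi\in\cU_0$. Suppose that
$w\in L^2_{\rm loc}(I;\cH_0)$ and that $f_s=A_sw_s$ belongs to
$H^1_{\rm loc}(I;\cH)$. With $s'=s+h$, selfadjointness gives
$$
h\,(Ww_{s+h},w_s)=(f_{s+h},w_s)-(w_{s+h},f_s).
$$
Hence, for real $\chi\in C_0^\infty(I)$,
$$
\re\int\chi^2(Ww_{s+h},w_s)\,ds=
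\re\int\Bigl(\frac{\chi^2(s)f_{s+h}-\chi^2(s-h)f_{s-h}}h,\,w_s\Bigr)ds .
$$
As $h\to0$, the right side tends to $2\re\int(\chi f'+\chi'f,\chi w)\,ds$. On the
left we may replace $w_{s+h}$ by $w_s$ with an error $o(1)$, and then use
(\ref{9}). By Cauchy's inequality,
\begin{equation}\label{14}
\int\chi^2\|w_s\|^2ds\le C_\chi\int_{\operatorname{supp}\chi}
\bigl(\|f_s\|^2+\|f'_s\|^2\bigr)ds,
\end{equation}
uniformly in $\Phi\in\cU_0$.

Now let $X\in\cF^3$, and mark by a superscript $\ep$ the objects belonging to
$\Phi_0+\ep X$. We have
$$
\ep^{-1}(A^\ep_s-A_s)=\widetilde V^\ep_s+\mu^\ep_s\widetilde E^\ep_s,
\qquad \mu^\ep_s=\ep^{-1}(\la^\ep_s-\la_s),
$$
where $\widetilde V^\ep_s$ and $\widetilde E^\ep_s$ are the means of the
derivatives of $A$ in $\ep$ and $\la$ along the segment from $(0,\la_s)$ to
$(\ep,\la_s^\ep)$. These operators are uniformly Lipschitz in $s$, and they tend
to $V_s[X]$ and $E_s$ as $\ep\to0$. By (\ref{5}),
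$$
\mu_s^\ep=-\frac{(\widetilde V_s^\ep q_s,q_s^\ep)}{(\widetilde E_s^\ep q_s,q_s^\ep)},
$$
and the denominator is close to $(E_0q_0,q_0)$. Lemma \ref{reg} shows that
$\mu^\ep$ is bounded in $H^1_{\rm loc}(I)$.

The function $w^\ep=\ep^{-1}(q^\ep-q)$ takes values in $\cH_0$ and satisfies
$$
A_s^\ep w_s^\ep=-(\widetilde V_s^\ep+\mu_s^\ep\widetilde E_s^\ep)q_s .
$$
The right side is bounded in $H^1_{\rm loc}$, so $w^\ep$ is bounded in
$L^2_{\rm loc}$ by (\ref{14}). In particular $q^\ep\to q$ in $L^2_{\rm loc}$.
A weak limit point $w$ of $w^\ep$ therefore solves (\ref{12}) on $I$, with
$\mu_s=-(V_s[X]q_s,q_s)/e_s$. Applying (\ref{14}) to $w$ and using Lemma
\ref{reg} again, we obtain (\ref{13}).

By (\ref{14}), the solution with values in $\cH_0$ is unique. It thus depends
linearly on $X$, and continuously in the $C^1$ norm. The general case follows by
density and complex linearity.
\end{proof}

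4. From now on $\Phi=\Phi_0$. Replacing $D$ by $\Phi_0(D)$, we may assume that
$\Phi_0$ is the identity. The form of $A_s$ then has constant coefficients:
\begin{equation}\label{15}
a(q,z)=\int_D\bigl(Mq\bar z-g\nabla q\cdot\nabla\bar z\bigr)dx .
\end{equation}
Here $M\ge0$, the matrix $g$ is Hermitian and invertible, and
$$
\re g=\operatorname{diag}(-g_1,-g_1,g_3),\qquad g_1,g_3>0 .
$$

\begin{lem}\label{rad}
For almost every $s\in I_1$, the trace of $q_s$ is constant on each component of $\pa D$.
\end{lem}

\begin{proof}
\emph{Choice of $s$.} Let $\Gamma_s=\{x\in\pa D: gn\cdot n=0\}$ be the
characteristic part of the boundary. It is the level set $n_3^2=g_1/(g_1+g_3)$.
The ratio $g_1/g_3$ equals $\la_s^2/(1-\la_s^2)$ for $\ka>0$, and
$e^{2s}\la_s^2/(1-\la_s^2)$ for $\ka=0$. In both cases, by Lemma \ref{select}\,b),
the difference quotients of $\log(g_1/g_3)$ are close to
$2\gamma_0/(\la_0(1-\la_0^2))\ne0$ when $I$ is small. So the level is a
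bi-Lipschitz function of $s$. By Sard's theorem, $\Gamma_s$ is a finite disjoint
union of smooth closed curves for almost every $s$.

Near the boundary we use coordinates $(y,d)$, where $y$ ranges over a coordinate
patch $O\subset\pa D$ and $d$ is the distance to $\pa D$. Fix
$\theta\in C_0^\infty([0,1))$ with $\theta(0)=1$. For $\varphi\in C_0^\infty(O)$
and $\eta\in\R^2$, consider the corrugations
$$
X_k=k^{-1}\varphi(y)\,\theta(kd)\,e^{ik\eta\cdot y}\,\pa_d,\qquad k\to\infty .
$$
The derivatives $DX_k$ are uniformly bounded and vanish for $d\ge1/k$. The same
is true of the coefficients of the forms $V_s[X_k]$ and $\pa_sV_s[X_k]$. By Lemma
\ref{reg} and dominated convergence, $V[X_k]q\to0$ in $H^1(I_2;\cH)$. So the
corresponding solutions $w_k$ of (\ref{12}) tend to zero in $L^2(I_1;\cH)$.

Let $O$ run through a countable base of patches, $\eta$ through $\mathbb Q^2$,
and $\varphi$ through a countable dense subset of $C_0^\infty(O)$. A diagonal
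argument gives one sequence of $k$ along which $w_k(s)\to0$ for all these choices
and for almost every $s$. Fix an $s$ for which this holds, all the equations
(\ref{12}) hold, and $\Gamma_s$ is smooth. We omit $s$ from the notation.

\emph{Boundary values.} Take a patch with $\overline O\cap\Gamma=\emptyset$. The
equation $Lq=0$, where $L=M+\dv g\nabla$, can be solved there for $\pa_d^2q$.
Hence $q$ is a smooth function of $d\in[0,d_0)$ with values in distributions in
$y$. The boundary condition $n\cdot g\nabla q=0$ expresses $\pa_dq$ at $d=0$
through the tangential derivatives of the trace of $q$. So the boundary value of
$\nabla q$ belongs to $H^{-1/2}_{\rm loc}(O)$.

Put $\xi=\nabla(\eta\cdot y)$ at $d=0$. Suppose that the real quadratic polynomial
$\tau\mapsto g(\xi+\tau n)\cdot(\xi+\tau n)$ has distinct real roots $\tau_\pm$ at
every point of $\overline O$. We shall prove that the distribution
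$$
\omega=\xi\cdot g\nabla q|_{d=0}
$$
vanishes in $O$.

\emph{Reflected waves.} Let $\alpha\in C_0^\infty(O)$. Near its support, solve the
eikonal equation $g\nabla\psi_\pm\cdot\nabla\psi_\pm=0$ for real functions with
$\psi_\pm=\eta\cdot y$ and $\nabla\psi_\pm=\xi+\tau_\pm n$ at $d=0$. The boundary
functions $\beta_\pm=n\cdot g\nabla\psi_\pm$ satisfy
$\beta_+-\beta_-=(\tau_+-\tau_-)\,gn\cdot n\ne0$. We can therefore choose smooth
amplitudes $\alpha_\pm$, supported near $\operatorname{supp}\alpha$, with
$$
\alpha_++\alpha_-=\alpha,\qquad \beta_+\alpha_++\beta_-\alpha_-=0\qquad\text{at } d=0 .
$$
For $z_k=k^{-1}(\alpha_+e^{ik\psi_+}+\alpha_-e^{ik\psi_-})$ we then have
\begin{equation}\label{16}
Lz_k=r_+e^{ik\psi_+}+r_-e^{ik\psi_-},\qquad
n\cdot g\nabla z_k|_{d=0}=k^{-1}r_0e^{ik\eta\cdot y},
\end{equation}
where $r_\pm,r_0$ are bounded in $C^\infty$ uniformly in $k$. Green's formula reads
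\begin{equation}\label{17}
a(f,z_k)=\int_Df\,\overline{Lz_k}\,dx-\int_{\pa D}f\;\overline{n\cdot g\nabla z_k}\,dS .
\end{equation}
Since $\nabla_y\psi_\pm\ne0$ on the supports, one integration by parts in $y$ in
the first integral gives $|a(f,z_k)|\le Ck^{-1}\|f\|_{H^1}$. Thus
\begin{equation}\label{18}
\|Az_k\|=O(k^{-1}).
\end{equation}

Hadamard's formula states that
\begin{align*}
(V[X]q,z)={}&\int_{\pa D}(X\cdot n)\bigl(Mq\bar z-g\nabla q\cdot\nabla\bar z\bigr)dS\\
&-a(X\cdot\nabla q,z)-a(q,\overline X\cdot\nabla z).
\end{align*}
It holds for smooth functions, and it extends to our $q$, with $X=X_k$ and $z=z_k$,
by mollification in $y$. The last term is zero, because $Aq=0$.

The middle term is $O(k^{-2})$. To see this, use (\ref{16}) and (\ref{17}), and
note that all $y$-derivatives of $e^{ik(\eta\cdot y-\psi_\pm)}$ are bounded for
$d\le1/k$. So $\pa_dq$ is paired with a bounded family of test functions of $y$.
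One factor $k^{-1}$ comes from $X_k$. The other comes from the thickness of the
layer in the volume integral, and from (\ref{16}) in the boundary integral.

In the first term only tangential derivatives of $z_k$ occur, since
$n\cdot g\nabla q=0$. On the boundary $X_k\cdot n=-k^{-1}\varphi e^{ik\eta\cdot y}$
and $z_k=k^{-1}\alpha e^{ik\eta\cdot y}$. Consequently
\begin{equation}\label{19}
k\,(V[X_k]q,z_k)\longrightarrow-i\,\langle\omega,\varphi\bar\alpha\rangle,
\end{equation}
where the pairing is taken with respect to $dS$.

\emph{Vanishing of $\omega$.} By (\ref{12}), (\ref{18}) and $w_k\to0$,
$$
k\,(V[X_k]q,z_k)=-k\,(w_k,Az_k)-k\mu_k\,(Eq,z_k)=o(1)-k\mu_k\,(Eq,z_k).
$$
The last term is the product of a number depending only on $\varphi$ and a number
depending only on $\alpha$. Passing to the limit in $2\times2$ determinants and
using density, we see from (\ref{19}) that the form
$(\varphi,\alpha)\mapsto\langle\omega,\varphi\bar\alpha\rangle$ has rank at most
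one. If $\operatorname{supp}\omega$ contained two points, test functions supported
in disjoint neighborhoods of them would give rank two. So $\omega$ is supported in
at most one point. Since $\omega\in H^{-1/2}_{\rm loc}$ in two variables, $\omega=0$.

The quadratic form of $\re g$ is indefinite. At any point of
$\pa D\setminus\Gamma$, the $\eta$ giving two distinct real roots therefore form a
nonempty open set. On a small patch we can thus use two linearly independent
rational $\eta$. Together with the boundary condition, this shows that
$g\nabla q$, and hence $\nabla q$, vanishes on $\pa D\setminus\Gamma$. So the
trace of $q$ is locally constant there. It belongs to $H^{1/2}(\pa D)$, and hence
cannot jump across the smooth curves that form $\Gamma$.
\end{proof}

The last lemma uses an identity of Rellich--Pohozaev type. It does not depend on
the supposition made above.

\begin{lem}\label{poh}
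Let $a$ be a form $(\ref{15})$, and let $q\in H^1(D)$ satisfy $a(q,z)=0$ for all
$z\in H^1(D)$. If $q$ is constant on each component of $\pa D$, then $\nabla q=0$.
\end{lem}

\begin{proof}
Since $D$ is connected, each component of $\R^3\setminus\overline D$ has connected
boundary. Extend $q$ to these components by the corresponding constants. The
extension lies in $H^1_{\rm loc}(\R^3)$, its gradient is supported in
$\overline D$, and
$$
g_1(\pa_1^2+\pa_2^2)q-g_3\,\pa_3^2q=Mq\,\mathbf 1_D\quad\text{in }\R^3 .
$$
Let $Y=(x_1,x_2,-2x_3)$, so that $\dv Y=0$. Mollify the equation, multiply by
$Y\cdot\nabla$ applied to the mollification of $\bar q$, integrate, and take real
parts. In the limit we get
$$
-\int_D\bigl(g_1|\pa_1q|^2+g_1|\pa_2q|^2+2g_3|\pa_3q|^2\bigr)dx
=\frac M2\int_{\pa D}|q|^2\,Y\cdot n\,dS .
$$
The flux of $Y$ through each component of $\pa D$ is zero, so the right side vanishes.
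\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem were false, Lemmas \ref{rad} and \ref{poh} would give
$\nabla q_s=0$ for some $s$. For $\ka=0$ this means that $q_s=0$ in $\cH$. For
$\ka>0$ we have $M>0$, and the equation $a(q_s,q_s)=0$ again gives $q_s=0$. This is
impossible, since $q_s$ is a mode.
\end{proof}

\begin{cor}\label{destroy}
Let $\ka=0$, and let $u_*$ be an inertial mode of $D$ that violates $(\ref{4})$.
There is a $\delta>0$ such that, for generic $\Phi$ with
$\|\Phi-{\rm id}\|_{C^1}<\delta$, no eigenvector $u$ of $P$ in $\Phi(D)$ satisfies
$\|u\circ\Phi-u_*\|_{L^2(D)}<\delta$.
\end{cor}

\begin{proof}
The eigenvalue of such a $u$ equals $(Ju,u)_{L^2}/\|u\|_{L^2}^2$, so it is close
to that of $u_*$. For small $\delta$, $u$ would then be an inertial mode violating
(\ref{4}).
\end{proof}

\begin{ex}\rm
Let $\ka=0$ and let $D$ be a spheroid with axis $e_3$. In cylindrical coordinates
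$(r,\phi,x_3)$, consider an inertial mode whose pressure is proportional to
$e^{i\ell\phi}$, with $\ell\ne0$. By (\ref{7}) and integration by parts,
$$
2\la\|u_3\|_{L^2}^2-\la(1-\la^2)\|u\|_{L^2}^2
=i\int_{\pa D}\bar q\,(n\times e_3)\cdot\nabla q\,dS
=\ell\int_{\pa D}\frac{n_r}r\,|q|^2dS .
$$
Here $n_r/r>0$, and the trace of $q$ is nonzero by Lemma \ref{poh}. So Corollary
\ref{destroy} applies to every such mode. The simplest one is the spin-over mode
of the ball, $u=(e_1+ie_2)\times x$, with $\la=\frac12$. Its vertical component
carries $\frac12$ of the energy, whereas (\ref{4}) requires $\frac38$.
\end{ex}

\section{Transfer of the energy to small scales}\label{s2}

Let $\ka>0$. We call a solution of (\ref{1}), (\ref{2}) an \emph{inertial
oscillation} if it lies in the spectral subspace of $P$ corresponding to
$(-1,0)\cup(0,1)$. Its energy $\|u\|_{L^2}^2+\ka\|p\|_{L^2}^2$ does not depend on
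time. For $\sigma>0$, write $H^{-\sigma}$ for the dual of $H^\sigma(\Omega)$, and
put $\|u\|_{H^\sigma}=\infty$ if $u\notin H^\sigma(\Omega)$.

\begin{teo}\label{decay}
Fix $\ka>0$. In a generic container, every nonzero inertial oscillation satisfies
$$
\frac1T\int_0^T\bigl(\|p(t)\|^2_{L^2}+\|u(t)\|^2_{H^{-\sigma}}\bigr)dt\to0,
\qquad
\frac1T\int_0^T\|u(t)\|^2_{H^\sigma}dt\to\infty
$$
as $T\to\infty$, for every $\sigma>0$.
\end{teo}

\begin{proof}
On the spectral subspace in question, $P$ is bounded, and by Theorem \ref{main}
its spectrum is purely continuous. The first component of $PU$ is $Ju+\nabla q$,
so $\|q\|_{H^1}^2$ is bounded by a multiple of the energy. Hence the map
$U\mapsto(p,u)\in L^2\times H^{-\sigma}$ is compact on this subspace.

The RAGE theorem \cite[Theorem XI.115]{RS} states that
$T^{-1}\int_0^T\|Ke^{itP}U\|^2dt\to0$ whenever $K$ is compact and $U$ belongs to
the continuous subspace of a selfadjoint operator $P$. This gives the first
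relation. It follows that the time average of $\|u\|^2_{L^2}$ tends to the energy,
which is positive. The second relation now follows from
$\|u\|_{L^2}^2\le\|u\|_{H^\sigma}\|u\|_{H^{-\sigma}}$ and Cauchy's inequality in $t$.
\end{proof}

Thus, on average in time, the pressure of an inertial oscillation dies out, and
all of its energy becomes kinetic energy of arbitrarily fine motions.

\medskip
We close by stating what is not proved. The residual set in Theorem \ref{main}
depends on $\ka$, and the argument does not decide whether the continuous spectrum
is absolutely continuous. For $\ka=0$ we have not excluded modes satisfying
(\ref{4}). Under vertical stretching their frequencies move at the same rate as
those of short waves, so our proof of (\ref{9}) does not apply to them.

\end{document}
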